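\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[top=30truemm,bottom=30truemm,left=22truemm,right=22truemm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\renewcommand{\mod}{\mathop{\mathsf{mod}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\L}{\Lambda}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
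\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\ts}{\mathrm{t}}
\newcommand{\Pht}{\Phi_{\rm t}}
\newcommand{\rS}{\Phi^{\rm rS}}
\newcommand{\Ppp}{\Phi_{\rm pp}}
\newcommand{\Prg}{\Phi_{\rm rg}}
\newcommand{\Ppi}{\Phi_{\rm pi}}

\begin{document}
\title[Torsion classes of extended Dynkin quivers over arbitrary rings]{An explicit classification of torsion classes of extended Dynkin quivers over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the torsion classes of the path algebra $RQ$ for every extended Dynkin quiver $Q$ and every commutative ring $R$. They correspond to pairs consisting of a function from $\Spec R$ to a poset of sets of real Schur roots and a Thomason subset of $\bP^1_R$, subject to explicit conditions at each prime. We also prove that $RQ$ is compatible in the sense of Iyama and Kimura if and only if $\Spec R$ is a Noetherian topological space. Both results rest on a valuative criterion for families of torsion classes, which holds for all module-finite algebras.
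\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring and $Q$ an extended Dynkin quiver without oriented cycles. Our purpose is to list the torsion classes of $RQ$ in terms of the root system of $Q$ and the projective line over $R$, with no hypothesis on $R$.

Let $\L$ be a \emph{module-finite} $R$-algebra, that is, one which is finitely generated over $R$ as a module. We write $\tors\L$ for the poset of torsion classes in $\Mod\L$ which are generated by finitely presented modules. For Noetherian $R$, they are identified with the subcategories of $\mod\L$ closed under factor modules and extensions \cite[(4.4)]{CB2}. For $\L=R$, they correspond to the Thomason subsets of $\Spec R$ \cite{GP,AH}.

When $R$ is Noetherian, Iyama and Kimura \cite{IK1} study $\tors\L$ through the finite dimensional algebras $\L(\p):=\kappa(\p)\otimes_R\L$. Their definitions extend to any $R$ as follows. There is an embedding of posets
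\[
\Pht:\tors\L\longrightarrow\bT_R(\L):=\prod_{\p\in\Spec R}\tors\L(\p),\qquad \cT\mapsto(\cT\cap\Mod\L(\p))_\p .
\]
For $\cU\in\tors\L(\p)$, let $\psi_\p(\cU)\in\tors\L_\p$ be generated by the finitely presented $\L_\p$-modules $X$ with $X/\p X\in\cU$. For $\q\subseteq\p$, put
\[
\rr_{\p\q}(\cU):=\psi_\p(\cU)\cap\Mod\L(\q).
\]
A family $\cX=(\cX^\p)_\p\in\bT_R(\L)$ is \emph{compatible} if $\cX^\q\subseteq\rr_{\p\q}(\cX^\p)$ whenever $\q\subseteq\p$. The algebra $\L$ is \emph{compatible} if $\Im\Pht$ is the set of compatible families. A classification of $\tors\L$ along these lines requires answers to two questions, the first of which is raised in \cite{IK1}.

\begin{que}
Which algebras are compatible? What are the maps $\rr_{\p\q}$?
\end{que}

For Dynkin quivers over Noetherian rings, both are answered in \cite[Theorem 4.1]{IK2}; see \cite{Sa} for $t$-structures. The closest earlier work is \cite{IK3}. By \cite[Theorem 1.2]{IK3}, $RQ$ is compatible for extended Dynkin $Q$ if $R$ is Noetherian, satisfies $(R_1)$, and has only finitely many primes of height two. These conditions force $\dim R\le2$. The maps $\rr_{\p\q}$ are fully computed there for the Kronecker quiver over a discrete valuation ring \cite[Theorem 6.1]{IK3}.

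Our classification uses the following data, which depend only on $Q$ (see subsection \ref{sub-prelim}). Let $\rS=\Ppp\sqcup\Prg\sqcup\Ppi$ be the set of real Schur roots, divided into preprojective, regular and preinjective ones. Let $M_\alpha^k$ be the exceptional $kQ$-module with dimension vector $\alpha\in\rS$. We write $\alpha\to\beta$ if $\Hom_{kQ}(M^k_\alpha,M^k_\beta)\ne0$; this does not depend on the field $k$. For $\Theta\subseteq\rS$, put
\[
\Theta^\perp:=\{\beta\mid\alpha\not\to\beta\text{ for all }\alpha\in\Theta\},\qquad
{}^\perp\Theta:=\{\alpha\mid\alpha\not\to\beta\text{ for all }\beta\in\Theta\},
\]
and let $\sL_Q$ be the set of all $\Theta$ with $\Theta={}^\perp(\Theta^\perp)$. The tubes of rank at least two give disjoint sections $x_1,\dots,x_w$ of $\bP^1_\bZ$, where $w\le 3$. We call $\Theta$ \emph{full at $i$} if each regular simple module in the $i$-th of these tubes is a regular composition factor of $M_\alpha^k$ for some $\alpha\in\Theta\cap\Prg$. A pair of $\Theta\in\sL_Q$ and a subset $\sigma$ of the scheme $\bP^1_k$ is \emph{admissible} if the following hold.
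\begin{enumerate}[(A1)]
\item If $\Ppi\not\subseteq\Theta$, then $\sigma=\emptyset$.
\item If $\Ppi\subseteq\Theta$ and $\Theta\cap\Ppp\ne\emptyset$, then $\sigma=\bP^1_k$, generic point included.
\item If $\Ppi\subseteq\Theta$ and $\Theta\cap\Ppp=\emptyset$, then $\sigma$ consists of closed points. It contains $x_i$ if $\Theta$ is full at $i$, and it omits $x_i$ if $\Theta^\perp$ is full at $i$.
\end{enumerate}

\begin{thm}\label{thm-main}
Let $R$ be any commutative ring and $Q$ an extended Dynkin quiver. Then $\tors RQ$ is isomorphic to the poset of pairs $(f,Z)$, ordered by pointwise inclusion, of a map $f:\Spec R\to\sL_Q$ and a subset $Z\subseteq\bP^1_R$ such that
\begin{enumerate}[\rm(a)]
\item $Z$ and the sets $Z_\alpha:=\{\p\mid\alpha\in f(\p)\}$, for $\alpha\in\rS$, are Thomason;
\item $(f(\p),Z\cap\bP^1_{\kappa(\p)})$ is admissible for each $\p\in\Spec R$.
\end{enumerate}
If $R$ is Noetherian, {\rm(a)} says that $f$ is order preserving and $Z$ is specialization closed.
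\end{thm}

The elements of $\sL_Q$ falling under (A1) or (A2) correspond to the functorially finite torsion classes of $kQ$ by \cite[Theorem 2.1]{IK3}, and hence to clusters \cite{IT}. Only finitely many fall under (A3). From Theorem \ref{thm-main} we derive a closed formula for all the maps $\rr_{\p\q}$ (Theorem \ref{thm-r}). We also replace the hypotheses of \cite[Theorem 1.2]{IK3} by a necessary and sufficient condition.

\begin{thm}\label{thm-compatible}
A module-finite algebra $\L$ over a commutative ring $R$ is compatible if and only if $\Supp_R\L$ is a Noetherian topological space. In particular, $RQ$ is compatible if and only if $\Spec R$ is a Noetherian space.
\end{thm}

Thus all Noetherian base rings are allowed, and so are, for instance, valuation rings of finite rank. Both theorems come from a description of $\Im\Pht$ which also applies when $\L$ is not compatible. Call $\cX\in\bT_R(\L)$ \emph{continuous} if $\{\p\mid X(\p)\in\cX^\p\}$ is open in the patch topology for each finitely presented $\L$-module $X$. Call it \emph{valuative} if, for each valuation ring $(\cO,\m)$ over $R$ with algebraically closed quotient field $K$, each finite dimensional $\L_K$-module in $\cX$ has an $\cO$-lattice $L$ with $L/\m L\in\cX$ (see the Conventions).

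\begin{thm}\label{thm-criterion}
Let $\L$ be a module-finite algebra over a commutative ring $R$. For $\cX\in\bT_R(\L)$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\cX\in\Im\Pht$.
\item $\cX$ is continuous and compatible.
\item $\cX$ is continuous and valuative.
\item For each commutative $R$-algebra $A$ and each $\L_A$-module $N$ which is free of finite rank over $A$, the set $\{y\in\Spec A\mid N(y)\notin\cX^\perp\}$ is Thomason.
\end{enumerate}
\end{thm}

The implication (ii)$\Rightarrow$(i) fails for algebras which are not module-finite (Example \ref{exa-infinite}). The proof of (iii)$\Rightarrow$(i) glues lattices over Zariski's space of valuations, using an induction on the dimension of modules in place of Noetherian induction. The proof of (iv)$\Rightarrow$(iii) adapts the elementary modifications of Langton \cite{La}. Comparing two lattices over a valuation ring is also central to \cite{IK3}.

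Section \ref{sec-field} treats $Q$ over a field. Section \ref{sec-prelim} collects results on base change and lattices. Theorems \ref{thm-criterion} and \ref{thm-compatible} are proved in section \ref{sec-families}. In section \ref{sec-RQ} we prove Theorem \ref{thm-main} and compute $\rr_{\p\q}$.

\medskip\noindent{\bf Conventions.}
For a class $\cS$ of modules, $\cS^\perp$ and ${}^\perp\cS$ are the $\Hom$-orthogonal classes among all modules, and $\sT(\cS):={}^\perp(\cS^\perp)$ is the torsion class generated by $\cS$. The torsion submodule of $X$ is written $\ts X$.

For a commutative $R$-algebra $A$, put $\L_A:=A\otimes_R\L$. For a $\L_A$-module $X$ and $y\in\Spec A$, put $X(y):=\kappa(y)\otimes_AX$. Let $\cT=\sT(\cS)\in\tors\L$. Since $A$ acts on $X$ by $\L$-endomorphisms, it preserves $\ts X$. Hence the $\L_A$-modules lying in $\cT$ form the torsion class $\cT_A:=\sT(A\otimes_R\cS)\in\tors\L_A$, and those lying in $\cT^\perp$ form $\cT_A^\perp$. We therefore write $X\in\cT$ without naming the ring.

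If $R\to K$ is a map to a field with kernel $\p$ and $M$ is a $\L_K$-module, then $M\in\cX$ means $M\in\cX^\p$, and $M\in\cX^\perp$ means $M\in(\cX^\p)^\perp$. All these conditions are unaffected by a field extension $K'/K$, since $K'\otimes_KM$ is a direct sum of copies of $M$. If $M$ is finite dimensional and $A\to K$ is a map of $R$-algebras, an \emph{$A$-lattice} in $M$ is a finitely generated $\L_A$-submodule which spans $M$ over $K$.

The \emph{patch} (or constructible) topology on $\Spec R$ has as a basis the sets $V(I)\cap D(h)$ with $I$ finitely generated. It is compact Hausdorff, and ring maps induce continuous maps. A subset of $\Spec R$ or $\bP^1_R$ is \emph{Thomason} if it is a union of closed sets with quasi-compact complements; equivalently, if it is patch open and specialization closed.

\section{Extended Dynkin quivers over a field}\label{sec-field}

\subsection{Preliminaries on roots and tubes}\label{sub-prelim}
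Let $\langle-,-\rangle$ be the Euler form of $Q$, $\delta$ the minimal positive imaginary root, and $\tau$ the Auslander--Reiten translation. For $\alpha\in\rS$ there is a $\bZ Q$-module $M_\alpha$, free over $\bZ$, with $k\otimes_\bZ M_\alpha=M_\alpha^k$ for every field $k$. The dimension of $\Hom_{kQ}(M_\alpha^k,M_\beta^k)$ does not depend on $k$, and it can be computed from $\alpha$ and $\beta$ by Schofield's recursion. See \cite[Lemma 1, Theorem 1]{CB3} and \cite[Section 2.1]{IK2}. The sets $\Ppp,\Prg,\Ppi$ are given by $\langle\delta,\alpha\rangle<0$, $=0$ and $>0$.

We use the following facts about finite dimensional $KQ$-modules over an algebraically closed field $K$; see \cite[\S\S7--9]{CB1} and \cite{DR}.
\begin{enumerate}[(F1)]
\item An indecomposable module is preprojective, regular or preinjective, and all maps from a later of these classes to an earlier one vanish. Those in the first and third class are exceptional. A module of dimension vector $\delta$ receives a non-zero map from each non-zero preprojective module, and has one to each non-zero preinjective module.
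\item The regular modules form an exact abelian subcategory, which is a product of tubes. In a tube of rank $r$, the $r$ regular simple modules form a $\tau$-orbit, and their dimension vectors add up to $\delta$. Each indecomposable object is uniserial, and is determined by its regular length together with its regular top, or its regular socle. It is exceptional if the length is less than $r$, and is not a brick if the length exceeds $r$. Those of length $r$ are bricks, which we call \emph{$\delta$-bricks}. The $\delta$-bricks of a tube form a $\tau$-orbit, and $\Hom(B,B')\neq0$ for any two of them.
\item Fix a vertex $o$ with $\delta_o=1$. Let $P$ be the indecomposable projective module at $o$, with dimension vector $\gamma$, and let $P':=M^K_{\gamma+\delta}$. Then $\dim\Hom(P,P')=2$. Each non-zero $x:P\to P'$ is injective, and its cokernel $H(x)$ is a $\delta$-brick whose regular top is non-zero at $o$. This gives a bijection from $\bP^1(K)$ to the set of tubes.
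\end{enumerate}

For $\alpha\in\Prg$, the module $M_\alpha^K$ is regular simple if and only if no $\beta\in\Prg$ satisfies $\beta<\alpha$ and $\beta\to\alpha$. So the set of these $\alpha$ does not depend on $K$, nor does its partition into orbits $\Sigma_1,\dots,\Sigma_w$ of the Coxeter transformation. These orbits correspond to the tubes of rank at least two. The regular top of $M_\alpha^K$ is read off from the relation $\to$, and together with $\alpha$ it determines the regular composition factors. Thus fullness at $i$ does not depend on $K$ either.

\begin{lem}\label{lem-family}
For each $j\ge0$, there is a representation $\tau^jH$ of $Q$ by vector bundles on $\bP^1_\bZ$ whose fibre at each geometric point $x$ is $\tau^jH(x)$. There are disjoint sections $x_1,\dots,x_w$ of $\bP^1_\bZ$ such that, over each algebraically closed field, $H(x_i)$ lies in the tube corresponding to $\Sigma_i$.
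\end{lem}

\begin{proof}
Take $P$ and $P'$ over $\bZ$, and view $\bP^1_\bZ$ as the space of lines in $\Hom_{\bZ Q}(P,P')\simeq\bZ^2$. The tautological map of vector bundles is injective on all geometric fibres by (F3). So its cokernel $H$ consists of vector bundles and has the required fibres.

Let $N$ be a representation by vector bundles with regular geometric fibres. Applying the Nakayama functor to its standard projective resolution gives a map
\[
\bigoplus_{a:u\to v}I_v\otimes N_u\longrightarrow\bigoplus_{v\in Q_0}I_v\otimes N_v,
\]
where $I_v$ is the integral form of the indecomposable injective module at $v$. It is surjective on geometric fibres, since a regular module has no non-zero map to a projective one. Hence its kernel $\tau N$ consists of vector bundles, and its fibres are the translates of those of $N$. Iterating, we obtain $\tau^jH$.

Let $\varepsilon$ be the unique element of $\Sigma_i$ with $\varepsilon_o=1$. Over each field, $\Ext^1(P',M_\varepsilon)=0$, and $\Hom(P',M_\varepsilon)$ has dimension $\langle\gamma+\delta,\varepsilon\rangle=1$. So $\Hom_{\bZ Q}(P',M_\varepsilon)$ has a generator $g$ which remains a generator over each field. Consider the linear form $x\mapsto gx\in\Hom(P,M_\varepsilon)\simeq\bZ$. It vanishes at a geometric point $x$ exactly when $\Hom(H(x),M_\varepsilon)\ne0$. By (F3), this means that $H(x)$ lies in the tube of $M_\varepsilon$. Thus the form has exactly one zero on each geometric fibre, and defines a section $x_i$. Different tubes give disjoint sections.
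\end{proof}

Since the ranks of the tubes are bounded, the index $j$ may, and will, be restricted to a fixed finite range. The $\delta$-bricks of the tube $x$ are then the modules $\tau^jH(x)$.

\subsection{Torsion classes and admissible pairs}
Let $k$ be any field and $\cT\in\tors kQ$. Put
\[
\Theta(\cT):=\{\alpha\in\rS\mid M_\alpha^k\in\cT\},\qquad
\sigma(\cT):=\{x\in\bP^1_k\mid\tau^jH(x)\in\cT\text{ for some }j\},
\]
and define $\Theta(\cT^\perp)$ in the same way as $\Theta(\cT)$. The next theorem expresses the known structure of $\tors kQ$ (\cite[Theorem 2.1]{IK3}, and \cite{BBM} for tubes) in coordinates suited to base change. Note that $\sigma(\cT)$ may contain the generic point.

\begin{thm}\label{thm-field}
The map $\cT\mapsto(\Theta(\cT),\sigma(\cT))$ is an isomorphism from $\tors kQ$ to the poset of admissible pairs over $k$.
\end{thm}

We first prove a lemma. As in \cite{DIRRT}, the idea is to test torsion classes on bricks.

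\begin{lem}\label{lem-field}
Let $K$ be an algebraically closed extension of $k$, and let $\Theta:=\Theta(\cT)$.
\begin{enumerate}[\rm(a)]
\item If $\Ppi\not\subseteq\Theta$, then $\cT_K$ contains no $\delta$-brick. If $\Ppi\subseteq\Theta$, then for each $x\in\bP^1(K)$, exactly one of $\cT_K$ and $\cT_K^\perp$ contains a $\delta$-brick of the tube $x$.
\item A finite dimensional $KQ$-module $N$ lies outside $\cT^\perp$ if and only if either $\Hom(M_\alpha^K,N)\ne0$ for some $\alpha\in\Theta$, or some $x\in\bP^1(K)$ over $\sigma(\cT)$ satisfies $\Hom(\tau^jH(x),N)\ne0$ for all $j$.
\item $\Theta(\cT^\perp)=\Theta^\perp$ and $\Theta={}^\perp\Theta(\cT^\perp)$. In particular, $\Theta\in\sL_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If a preinjective module $I$ is not in $\cT_K$, then $I/\ts I$ is a non-zero preinjective module in $\cT_K^\perp$. So the first claim follows from (F1). Now assume $\Ppi\subseteq\Theta$, and take an indecomposable $X$ of regular length $2r$ in the tube $x$ of rank $r$. The module $X/\ts X$ has neither preprojective nor preinjective summands. Hence it is regular, and so is $\ts X$. One of the two has regular length at least $r$. So a factor module of $\ts X$ or a submodule of $X/\ts X$ is a $\delta$-brick. By (F2), the two classes cannot both contain a $\delta$-brick of this tube.

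(b) The ``if'' part is clear. Suppose $N\notin\cT^\perp$, and take a minimal non-zero submodule $B\subseteq N$ in $\cT_K$. Each non-zero endomorphism of $B$ is surjective, so $B$ is a brick. If $B$ is exceptional, the first alternative holds. Otherwise $B$ is a $\delta$-brick of a tube $x$ over $\sigma(\cT)$, and every $\tau^jH(x)$ has a non-zero map to $B\subseteq N$.

(c) Clearly $\Theta(\cT^\perp)\subseteq\Theta^\perp$. Suppose that $\beta\in\Theta^\perp$ and $M_\beta^K\notin\cT^\perp$. By the proof of (b), $M_\beta^K$ has a submodule in $\cT_K$ which is a $\delta$-brick. Then $\beta\in\Ppi$ by (F1) and (F2), and $\Ppi\subseteq\Theta$ by (a). This contradicts $\beta\to\beta$. The second equality is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-field}]
We use the following consequence of (F2). For a $\delta$-brick $B$ and $\alpha\in\Prg$, we have $\Hom(M_\alpha^K,B)\ne0$ if and only if the regular socle of $B$ is a regular composition factor of $M_\alpha^K$. Dually, $\Hom(B,M_\alpha^K)\ne0$ if and only if the regular top of $B$ is such a factor.

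\emph{The pair $(\Theta,\sigma)$ attached to $\cT$ is admissible.} Lemma \ref{lem-field}(a) gives (A1). It also gives (A2), since in that case $\cT_K^\perp$ contains no $\delta$-brick by (F1). In case (A3), $\cT_{\bar k}$ is generated by preinjective modules and modules in tubes $x\in\bP^1(\bar k)$. After extension to $\overline{k(t)}$, none of them has a non-zero map to the tube of the generic point. So $\sigma$ consists of closed points. If $\Theta$ is full at $i$, no $\delta$-brick of the tube $x_i$ lies in $\cT^\perp$, and hence $x_i\in\sigma$. If $\Theta^\perp=\Theta(\cT^\perp)$ is full at $i$, none lies in $\cT$, and hence $x_i\notin\sigma$.

\emph{The map is an embedding of posets.} It preserves the order. If $\Theta(\cT)\subseteq\Theta(\cT')$ and $\sigma(\cT)\subseteq\sigma(\cT')$, then each finite dimensional module in $\cT'^\perp$ lies in $\cT^\perp$ by Lemma \ref{lem-field}(b). Hence $\cT\subseteq\cT'$.

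\emph{The map is surjective.} Let $(\Theta,\sigma)$ be admissible. In cases (A1) and (A2), let $\cT$ be generated by the $M_\alpha^k$ with $\alpha\in\Theta$. In case (A3), add the following generators:
\begin{itemize}
\item $H(x)$, regarded as a $kQ$-module, for each $x\in\sigma\setminus\{x_1,\dots,x_w\}$;
\item for each $x_i\in\sigma$, a module $\tau^jH(x_i)$ whose regular top is not a regular composition factor of $M_\beta^k$ for any $\beta\in\Theta^\perp\cap\Prg$. It exists since $\Theta^\perp$ is not full at $i$.
\end{itemize}
Note that $K\otimes_kH(x)$ is filtered by the $H(x')$ with $x'\in\bP^1(K)$ over $x$. In case (A3) we have $\Theta^\perp\cap\Ppi=\emptyset$, so the added generators have no non-zero maps to $M_\beta^k$ for $\beta\in\Theta^\perp$. Thus $\Theta(\cT^\perp)=\Theta^\perp$ in all cases, and $\Theta(\cT)={}^\perp(\Theta^\perp)=\Theta$ by Lemma \ref{lem-field}(c).

In cases (A1) and (A2), this forces $\sigma(\cT)=\sigma$. In case (A3), clearly $\sigma\subseteq\sigma(\cT)$. Let $x\in\bP^1(K)$ lie over a point outside $\sigma$. If $x$ is none of the $x_i$, then no generator has a non-zero map to $H(x)$. If $x=x_i$, then $\Theta$ is not full at $i$, so no generator has a non-zero map to a suitable $\tau^jH(x_i)$. In both cases $x$ does not lie over $\sigma(\cT)$, by Lemma \ref{lem-field}(a).
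\end{proof}

\section{Preliminaries on module-finite algebras}\label{sec-prelim}

In this section and the next, $\L$ is a module-finite $R$-algebra.

\subsection{Basic results}
We often apply the next lemma with $(A,\L_A)$ in place of $(R,\L)$.

\begin{lem}\label{lem-basic}
Let $\cT\in\tors\L$, and let $X$ be a finitely generated $\L$-module.
\begin{enumerate}[\rm(a)]
\item The functor $\ts$ commutes with direct limits, in particular with localization.
\item Each $Y\in\cT$ is the directed union of its finitely generated submodules which lie in $\cT$.
\item $X\in\cT$ if and only if $X(\p)\in\cT$ for all $\p\in\Spec R$. Hence $\Pht$ is an embedding of posets.
\item The set $\{\p\mid X(\p)\in\cT\}$ is patch open.
\item Let $N$ be a $\L$-module which is finitely generated projective over $R$. Then $N$ is finitely presented. For each finitely presented $S$, the set $\{\p\mid\Hom_\L(S,N(\p))\neq0\}$ is closed with quasi-compact complement.
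\end{enumerate}
\end{lem}

\begin{proof}
Write $\cT=\sT(\cS)$, where $\cS$ consists of finitely presented modules.

(a) Both $\cT$ and $\cT^\perp=\cS^\perp$ are closed under direct limits.

(b) The union $Y'$ of these submodules is directed. It suffices to show that each map $g:S\to Y/Y'$ with $S\in\cS$ is zero. Form the pull-back $0\to Y'\to E\to S\to0$, and take a finitely generated $E'\subseteq E$ mapping onto $S$. Since $S$ is finitely presented, $E'\cap Y'$ is finitely generated. So it is contained in a finitely generated $Y''\subseteq Y'$ with $Y''\in\cT$. Then $E'+Y''$ is an extension of $S$ by $Y''$, so its image in $Y$ lies in $Y'$. Hence $g=0$.

(c) If $X\in\cT$, then $X(\p)\in\cT$, being a factor of a direct sum of copies of $X$. Suppose $X\notin\cT$. By Zorn's lemma, there is a maximal element $X'$ among the proper submodules with $Y:=X/X'\in\cT^\perp$. For $r\in R$, the factor module $rY$ of $Y$ lies in $\cT^\perp$, so $r$ is zero or injective on $Y$. Hence the annihilator $\p$ of $Y$ is prime, and $Y_\p$ is a non-zero factor module of $X(\p)$. It lies in $\cT^\perp$ by (a). Thus $X(\p)\notin\cT$.

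(d) The module $X(\p)$ is the direct limit of the $(R/I)_h\otimes_RX$, where $I\subseteq\p$ is finitely generated and $h\notin\p$. If $X(\p)\in\cT$, then by (a) the generators of $X$ map into the torsion submodule of one of these modules. That module then lies in $\cT$, and so do the fibres of $X$ on $V(I)\cap D(h)$.

(e) The kernel of $\L\otimes_RN\to N$ is a direct summand over $R$, so it is finitely generated. A presentation $\L^b\to\L^a\to S\to0$ identifies $\Hom_\L(S,N(\p))$ with the kernel of the fibre at $\p$ of a map $N^a\to N^b$. Its non-vanishing is a condition on finitely many minors.
\end{proof}

Let $\cX\in\bT_R(\L)$. For a commutative $R$-algebra $A$ and a finitely generated $\L_A$-module $Y$, put
\[
U(Y):=\{y\in\Spec A\mid Y(y)\in\cX\}.
\]
We call $Y$ an \emph{$\cX$-module} if $U(Y)=\Spec A$.

\begin{lem}\label{lem-continuous}
Assume that $\cX$ is continuous.
\begin{enumerate}[\rm(a)]
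\item $U(Y)$ is patch open for all $A$ and $Y$ as above.
\item Each $\cX$-module over $\L$ is a factor module of a finitely presented one.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $y\in U(Y)$ lie over $\p$. By Lemma \ref{lem-basic}(b), $Y(y)$ is spanned over $\kappa(y)$ by a finite dimensional $\L(\p)$-submodule in $\cX^\p$. Lifting a presentation, we write this submodule as $S(\p)$ for a finitely presented $\L$-module $S$. Then $Y(y)\in\sT(S)$. The set of points $y'$ which lie over $U(S)$ and satisfy $Y(y')\in\sT(S)$ is a patch neighbourhood of $y$ by Lemma \ref{lem-basic}(d). It is contained in $U(Y)$.

(b) Write the $\cX$-module $Y$ as a direct limit of finitely presented modules $Y_i$ along surjections. For each $\p$, we have $Y_i(\p)=Y(\p)$ for large $i$, as these spaces are finite dimensional. So the $U(Y_i)$ form a directed patch open cover of $\Spec R$, and one of them is $\Spec R$.
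\end{proof}

\subsection{Methods of lattices}
Let $R\to K$ be a map to a field, and $M\neq0$ a finite dimensional $\L_K$-module. Valuation rings of $K$ are assumed to contain the image of $R$. A lattice in $M$ over such a ring is free of rank $\dim_KM$.

\begin{lem}\label{lem-lattice}
Let $(\cO,\m)$ be a valuation ring of $K$, and $L$ an $\cO$-lattice in $M$.
\begin{enumerate}[\rm(a)]
\item For each $\cO$-lattice $L'$, there is $c\in K^\times$ with $cL'\subseteq L$ and $cL'\not\subseteq\m L$.
\item Let $y\in\Spec\cO$, and let $N$ be an $(\cO/y)$-lattice in $L(y)$. Then there is an $\cO$-lattice $L'$ with $L'_y=L_y$ and $L'/yL'\simeq N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Express a basis of $L'$ in a basis of $L$, and divide by a coefficient of least valuation.

(b) Let $L'$ be the inverse image of $N$ in $L_y$. Lift a basis of $N$ to a basis $b_1,\dots,b_n$ of $L_y$. Since $y\cO_y=y$, we have $L'=\bigoplus_i\cO b_i$.
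\end{proof}

For $a_1,\dots,a_m\in K^\times$, the \emph{charts} of $(a_1,\dots,a_m)$ are the $R$-subalgebras $A_i:=R[a_1/a_i,\dots,a_m/a_i]$ of $K$. The following refinement argument is standard; compare \cite[Lemma 2.6]{Hu}.

\begin{lem}\label{lem-charts}
Suppose that a finitely generated $R$-subalgebra $A_\cO\subseteq\cO$ is given for each valuation ring $\cO$ of $K$. Then there are $a_1,\dots,a_m\in K^\times$ such that each chart contains some $A_\cO$.
\end{lem}

\begin{proof}
The space of valuation rings is quasi-compact \cite[Theorem 10.5]{Ma}. So we can choose finitely many of the given algebras, say $R[G_1],\dots,R[G_s]$ with finite sets $1\in G_l\subseteq K^\times$, such that every valuation ring contains one of them. Let $G$ be the set of products $g_1\cdots g_s$ with $g_l\in G_l$. Let $G'$ be the set of such products with at least one factor $g_l=1$, and let $J$ be the $R$-span of $G$.

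The scheme $\Proj\bigoplus_{n\geq0}J^n$ is covered by the open sets $D_+(a)=\Spec R[J/a]$ with $a=g_1\cdots g_s\in G$. Given a prime $y$ of $R[J/a]$, take a valuation ring dominating its local ring. It contains some $G_l$. Then $a':=a/g_l\in G'$, and $a'/a=1/g_l\in R[J/a]$ is a unit of the valuation ring. So $y\in D_+(a')$. Thus the $D_+(a')$ with $a'\in G'$ already cover, and hence $J^{n+1}=G'J^n$ for some $n$.

Let the $a_i$ be the products of one element of $G'$ and $n$ elements of $G$. They span $J^{n+1}$. For each $i$ there is $l$ with $G_la_i\subseteq J^{n+1}$, and then $G_l\subseteq A_i$.
\end{proof}

\begin{lem}\label{lem-push}
Let $\cX$ be continuous, and $Y$ an $R$-lattice in $M$. Let $A_1,\dots,A_m$ be the charts of $(a_1,\dots,a_m)$, and put $J:=\sum_iRa_i$. If $A_iY$ is an $\cX$-module over $\L_{A_i}$ for each $i$, then $J^nY$ is an $\cX$-module over $\L$ for $n\gg0$.
\end{lem}

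\begin{proof}
Put $Y_n:=J^nY$. Since $Y_{n+1}$ is a factor module of $Y_n^{\oplus m}$, the patch open sets $U(Y_n)$ increase with $n$. By compactness, it suffices to show that each $\p\in\Spec R$ lies in one of them.

The direct limit of the $Y_n$ under multiplication by $a_i$ is $A_iY$. Lemma \ref{lem-basic}(c), applied over the ring $\kappa(\p)\otimes_RA_i$, gives $\kappa(\p)\otimes_RA_iY\in\cX^\p$. By Lemma \ref{lem-basic}(a), there is $e$ such that, for all $i$, the image of $a_i^eY$ in $Y_e(\p)$ lies in the $\cX^\p$-torsion submodule. For $n\ge me$, we have $J^n=\sum_iJ^{n-e}a_i^e$. Multiplication by an element of $J^{n-e}$ is a $\L$-linear map $Y_e\to Y_n$. Hence $Y_n(\p)$ is a sum of images of modules in $\cX^\p$, and $\p\in U(Y_n)$.
\end{proof}

The last result of this section is a version of Langton's argument \cite{La}. We pass from discrete to arbitrary valuations by Robinson's theorem \cite{Ro}: the first order theory of algebraically closed non-trivially valued fields is complete once the characteristics of the field and of the residue field are fixed.

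\begin{prop}\label{prop-langton}
Let $(\cO,\m,k)$ be a valuation ring with algebraically closed quotient field $K$, and $\Gamma$ a free $\cO$-algebra on finitely many generators. Let $L$ be a $\Gamma$-module which is free of finite rank over $\cO$, and $S$ a finite dimensional $\Gamma_k$-module. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $K\otimes_\cO L$ has an $\cO$-lattice $L'$ with $L'/\m L'\in\sT(S)$.
\item A non-zero factor module of $K\otimes_\cO L$ has an $\cO$-lattice $N$ with $\Hom(S,N/\m N)=0$.
\end{enumerate}
Here lattices are $\Gamma$-submodules which are finitely generated over $\cO$ and span over $K$.
\end{prop}

\begin{proof}
The case $\cO=K$ is clear. A finite dimensional module lies in $\sT(S)$ if and only if $S$ has a non-zero map to each of its non-zero factor modules. So, for a fixed number of generators and fixed sizes of $L$ and $S$, the assertion is a first order sentence about matrices over a valued field. By Robinson's theorem, we may assume that $K$ is the algebraic closure of $\mathbb Q_p$, $\mathbb F_p((t))$ or $\mathbb Q((t))$. Then $L$ and $S$ are defined over the valuation ring of a finite extension of this field. Both (a) and (b) persist under extension of scalars. It therefore suffices to prove the assertion when $\cO$ is a complete discrete valuation ring, with uniformizer $\pi$.

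Put $L_0:=L$, and define $L_{i+1}$ by $L_{i+1}/\pi L_i=\ts(L_i/\pi L_i)$, the torsion submodule for $\sT(S)$. If $L_{i+1}=L_i$ for some $i$, then (a) holds. Otherwise $F:=L/\bigcap_iL_i$ has infinite length, so $K\otimes_\cO F\neq0$. Choose $c$ such that $\pi^cF$ is free over $\cO$. The images of the $L_i$ in $F$ decrease and have zero intersection. By Chevalley's theorem on complete local rings, the image $N$ of some $L_i$ is contained in $\pi^{c+1}F$. Then $N$ is a lattice in $K\otimes_\cO F$, and
\[
N/\pi N\simeq\pi^{-1}N/N\subseteq F/N\simeq L/L_i,
\]
where $\pi^{-1}N$ is taken inside $\pi^cF$. The module $L/L_i$ is filtered by the modules $L_l/L_{l+1}\in S^\perp$. Thus (b) holds.
\end{proof}

\section{Families of torsion classes}\label{sec-families}

\subsection{Gluing lattices}
The main step towards Theorem \ref{thm-criterion} is the following.

\begin{prop}\label{prop-glue}
Let $\cX\in\bT_R(\L)$ be continuous and valuative. Let $\cT\in\tors\L$ be generated by the finitely presented $\cX$-modules over $\L$. Then $\Pht(\cT)=\cX$.
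\end{prop}

By construction, $\cT_{\kappa(\p)}\subseteq\cX^\p$ for all $\p$. For the converse, we prove the following statement by induction on $n$, the case $n=0$ being trivial.
\begin{enumerate}
\item[(P$_n$)] For each field $K$ over $R$, each $\L_K$-module in $\cX$ of dimension at most $n$ lies in $\cT$.
\end{enumerate}
Assume (P$_{n-1}$), and suppose that a $\L_K$-module $M\in\cX$ of dimension $n$ does not lie in $\cT$. We may take $K$ algebraically closed. In the next two lemmas, $(\cO,\m)$ is a valuation ring of $K$. All its residue fields $\kappa(y)$ are algebraically closed.

\begin{lem}\label{lem-unique}
Let $L,L'$ be $\cO$-lattices in $M$, and let $y\in U(L)\cap U(L')$. Then either $L_y=cL'_y$ for some $c\in K^\times$, or both $L(y)$ and $L'(y)$ lie in $\cT$. In particular, $L(y)\in\cT$ if and only if $L'(y)\in\cT$.
\end{lem}

\begin{proof}
After localizing and scaling, we may assume $y=\m$, $L'\subseteq L$ and $L'\not\subseteq\m L$. If $L'\ne L$, then the image of $L'(\m)\to L(\m)$ is a non-zero proper submodule. This image and the cokernel lie in $\cX$ and have dimension less than $n$. So both lie in $\cT$, and hence $L(\m)\in\cT$. By symmetry, $L'(\m)\in\cT$.
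\end{proof}

\begin{lem}\label{lem-valuation}
There is an $\cO$-lattice in $M$ which is an $\cX$-module.
\end{lem}

\begin{proof}
For each $y\in\Spec\cO$, the valuative condition for $\cO_y$ gives an $\cO$-lattice $L$ with $y\in U(L)$. The valuative condition for $\cO_z/y\cO_z$, together with Lemma \ref{lem-lattice}(b), gives:
\begin{equation}\label{eq-modify}
\text{if $y\in U(L)$ and $y\subseteq z$, then some $\cO$-lattice $L'$ satisfies $L'_y=L_y$ and $z\in U(L')$.}
\end{equation}
Let $\Omega$ be the set of primes $y$ such that $L(y)\notin\cT$ for some, equivalently every, lattice $L$ with $y\in U(L)$. It contains $0$, since $M\notin\cT$.

We claim that the prime $y:=\bigcup_{y'\in\Omega}y'$ lies in $\Omega$. Take $L$ with $y\in U(L)$, and suppose $L(y)\in\cT$. By Lemma \ref{lem-basic}(d), the fibres of $L$ lie in $\cT$, and hence in $\cX$, on a set $V(g)\cap D(h)$ containing $y$. Some $y'\in\Omega$ contains $g$ and thus lies in this set. This contradiction proves the claim.

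Fix this $L$. We show that $U(L)$ contains each prime $y'\subseteq y$. By \eqref{eq-modify}, there is $L'$ with $y',y\in U(L')$. Since $L(y)\notin\cT$, Lemma \ref{lem-unique} gives $L_y=cL'_y$. Hence $y'\in U(L)$. If $y=\m$, we are done.

Let $y\ne\m$. By continuity, $U(L)$ contains a set $V(g)\cap D(h)$ with $g\in y$ and $h\in\m\setminus y$. Let $z$ be the smallest prime containing $h$, and $z^-$ the largest prime not containing $h$. Then $U(L)$ contains all primes contained in $z^-$. Applying \eqref{eq-modify} to $z^-\subseteq z$, we obtain $L'$ such that $U(L')$ contains all primes contained in $z$. Since $z\supsetneq y$, we have $z\notin\Omega$, that is, $L'(z)\in\cT$. By Lemma \ref{lem-basic}(b), $L'(z)$ has an $(\cO/z)$-lattice $N\in\cT$. All fibres of $N$ lie in $\cT$, and hence in $\cX$. Lemma \ref{lem-lattice}(b), applied to $L'$ and $N$, gives the required lattice.
\end{proof}

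\begin{proof}[Proof of Proposition \ref{prop-glue}]
We derive a contradiction by constructing an $R$-lattice in $M$ which is an $\cX$-module.

(Step 1) For each valuation ring $\cO$ of $K$, take a basis $b_1,\dots,b_n$ of a lattice given by Lemma \ref{lem-valuation}. For all sufficiently large finitely generated $R$-subalgebras $A\subseteq\cO$, the module $L_A:=\bigoplus_lAb_l$ is stable under $\L$. The sets $\Spec A\setminus U(L_A)$ form an inverse system of compact Hausdorff spaces, by Lemma \ref{lem-continuous}(a). Its limit is the corresponding subset of $\Spec\cO$, which is empty. So one of these sets is empty. By Lemma \ref{lem-charts}, we obtain $a_1,\dots,a_m\in K^\times$ such that, for each chart $A_i$, there is an $A_i$-lattice $L_i$ which is an $\cX$-module and is freely generated by a $K$-basis of $M$.

(Step 2) Let $\cT_i\in\tors\L_{A_i}$ be generated by $\cT_{A_i}$ and $L_i$. Every finitely generated module in $\cT_i$ is an $\cX$-module, since this holds for the generators. Put $A_{ij}:=A_i[a_i/a_j]=A_j[a_j/a_i]$. We claim
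\begin{equation}\label{eq-overlap}
(\cT_i)_{A_{ij}}=(\cT_j)_{A_{ij}}.
\end{equation}
For $y\in\Spec A_{ij}$, take a valuation ring $\cO$ of $K$ dominating the local ring at $y$, and apply Lemma \ref{lem-unique} to $\cO L_i$ and $\cO L_j$ at the closed point. Either $L_i(y)$ and $L_j(y)$ become isomorphic over a field extension, or both lie in $\cT$. In both cases $L_j(y)\in\cT_i$. By Lemma \ref{lem-basic}(c), $A_{ij}L_j\in\cT_i$. The claim follows by symmetry.

(Step 3) By induction on $j$, we construct an $R$-lattice $Y$ with $A_iY\in\cT_i$ for all $i\le j$. For $j=1$, take $Y$ with $A_1Y=L_1$. Let $j>1$, suppose that $Y$ works for all $i<j$, and put $E:=A_jY$. For $i<j$, inverting $a_i/a_j$ in $E$ gives $A_{ij}Y$, which lies in $\cT_j$ by \eqref{eq-overlap}. By Lemma \ref{lem-basic}(a) and (b), there is a finitely generated $\L_{A_j}$-submodule $E'\subseteq E$ in $\cT_j$ such that, for all large $e$,
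\[
(a_i/a_j)^eE\subseteq E'\qquad(i<j).
\]
Take a finitely generated $\L$-submodule $W$ with $A_jW=E'$. Since $W\subseteq A_{ij}Y$, for all large $e$ we also have
\[
(a_j/a_i)^eW\subseteq A_iY\qquad(i<j).
\]
Put $Y':=a_j^eW+\sum_{i<j}a_i^eY$. The two inclusions give $A_jY'=a_j^eE'\in\cT_j$, and $A_iY'=a_i^eA_iY\in\cT_i$ for $i<j$. This completes the induction.

(Step 4) For the final $Y$, each $A_iY$ is an $\cX$-module. By Lemma \ref{lem-push}, $M$ has an $R$-lattice which is an $\cX$-module. This lattice lies in $\cT$ by Lemma \ref{lem-continuous}(b), and $M$ is a factor of a direct sum of copies of it. So $M\in\cT$, a contradiction. Hence (P$_n$) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm-criterion}}
We use two parameter spaces. Since $\L$ is a finitely generated $R$-algebra, the $\L_A$-module structures on $A^d$ are the $A$-points of a finitely generated commutative $R$-algebra $C_d$: they are tuples of matrices satisfying polynomial equations. Likewise, for a finitely generated $\L$-module $X$, the pairs of such a structure and a $\L$-linear map $X\to A^d$ are the $A$-points of a finitely generated $R$-algebra $B_d$. We write $N_d$ for the universal module, and $u:X\to N_d$ for the universal map over $B_d$.

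\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Let $\cX=\Pht(\cT)$, where $\cT=\sT(\cS)$ and $\cS$ consists of finitely presented modules. Then $\cX$ is continuous by Lemma \ref{lem-basic}(d). It is compatible, since $S_\p\in\psi_\p(\cX^\p)$ for $S\in\cS$ and the $S(\q)$ generate $\cX^\q$. The set in (iv) is the union over $S\in\cS$ of the sets $\{y\mid\Hom(S,N(y))\ne0\}$, so it is Thomason by Lemma \ref{lem-basic}(e). Thus (i) implies (ii) and (iv). Proposition \ref{prop-glue} gives (iii)$\Rightarrow$(i).

(ii)$\Rightarrow$(iii) We show that each compatible family is valuative. Let the closed and generic points of $\cO$ lie over $\p$ and $\q$, and let $M\in\cX$ be a finite dimensional $\L_K$-module. Then $\cO$ is an $R_\p$-algebra, and $M\in\psi_\p(\cX^\p)$ by compatibility. By Lemma \ref{lem-basic}(b), $M$ has an $\cO$-lattice $L\in\psi_\p(\cX^\p)$. Then $L/\m L\in\psi_\p(\cX^\p)_{\kappa(\p)}\subseteq\cX^\p$.

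(iv)$\Rightarrow$(iii) Let $X$ be a finitely presented $\L$-module, generated over $R$ by $n$ elements. The complement of $U(X)$ is the union, for $1\le d\le n$, of the images in $\Spec R$ of the sets
\[
\{z\in\Spec B_d\mid u(z)\ne0,\ N_d(z)\in\cX^\perp\}.
\]
These sets are patch closed by (iv), so their images are compact. Hence $\cX$ is continuous.

Now let $(\cO,\m,k)$ be a valuation ring over $R$ with algebraically closed quotient field $K$, and let $M\in\cX$ be a $\L_K$-module of dimension $n$. For $1\le d\le n$, let $F_d$ be the closed subset of $\Spec(K\otimes_RC_d)$ on which $\Hom(M,N_d(z))\neq0$. Let $\overline{F_d}$ be its closure in $\Spec(\cO\otimes_RC_d)$. On $F_d$ we have $N_d(z)\notin\cX^\perp$. Since $F_d$ has finitely many generic points, each point of $\overline{F_d}$ is a specialization of a point of $F_d$. By (iv), $N_d(z)\notin\cX^\perp$ on all of $\overline{F_d}$.

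The closed fibres of the $\overline{F_d}$ over $\cO$ have finitely many generic points in total. So there is a single finite dimensional $\L_k$-module $S\in\cX$ with $\Hom(S,N_d(z))\ne0$ at all these generic points. By Lemma \ref{lem-basic}(e), the same holds at every point of these closed fibres.

Write $\L_\cO$ as a factor of a free algebra $\Gamma$, and apply Proposition \ref{prop-langton} to $S$ and any $\cO$-lattice in $M$. An $\cO$-lattice $N$ in a non-zero factor module of $M$ defines a map $\Spec\cO\to\Spec(\cO\otimes_RC_d)$ sending the generic point into $F_d$. It sends the closed point into $\overline{F_d}$, so $\Hom(S,N/\m N)\ne0$. This excludes alternative (b). Hence $M$ has a lattice $L'$ with $L'/\m L'\in\sT(S)\subseteq\cX$, and $\cX$ is valuative.
\end{proof}

\subsection{Proof of Theorem \ref{thm-compatible}}
We need the following form of generic flatness \cite[Commutative Algebra, Section ``Generic flatness'']{St}: if $B$ is a finitely generated algebra over an arbitrary domain $D$, then $B_h$ is free over $D_h$ for some non-zero $h\in D$.

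\begin{lem}\label{lem-generic}
Let $\cX$ be valuative, $X$ a finitely generated $\L$-module, and $\q\in U(X)$. Then $V(\q)\cap D(h)\subseteq U(X)$ for some $h\notin\q$.
\end{lem}

\begin{proof}
Let $X$ be generated over $R$ by $n$ elements. Choose $h\notin\q$ such that $(B_d/\q B_d)_h$ is flat over $(R/\q)_h$ for all $d\le n$. Suppose that $\p\in V(\q)\cap D(h)$ does not lie in $U(X)$. The non-zero factor module $X(\p)/\ts X(\p)\in\cX^\perp$ defines a point $z$ of some $\Spec B_d$ over $\p$. By going down, $z$ is a specialization of a point over $\q$. Realize this specialization by a map from $B_d$ to a valuation ring $(\cO,\m)$ with algebraically closed quotient field $K$.

We obtain a non-zero $\L_\cO$-module $N$, free over $\cO$, with $N/\m N\in\cX^\perp$. The map $\cO\otimes_RX\to N$ is surjective modulo $\m$, and hence surjective. So $K\otimes_\cO N$ is a factor module of $K\otimes_{\kappa(\q)}X(\q)$ and lies in $\cX$. Therefore it has a lattice $L$ with $L/\m L\in\cX$. By Lemma \ref{lem-lattice}(a), there is a non-zero map $L/\m L\to N/\m N$. This is a contradiction.
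\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compatible}]
Let $\Supp_R\L$ be Noetherian, and let $\cX$ be compatible. We have seen that $\cX$ is valuative. For a finitely presented $X$ and $\q\in U(X)$, take $h$ as in Lemma \ref{lem-generic}. There is a finitely generated ideal $I\subseteq\q$ such that $V(I)$ and $V(\q)$ have the same intersection with $\Supp_R\L$. Since $U(X)$ contains all primes outside $\Supp_R\L$, it contains $V(I)\cap D(h)$. Thus $\cX$ is continuous, and $\cX\in\Im\Pht$ by Theorem \ref{thm-criterion}.

If $\Supp_R\L$ is not Noetherian, it has a closed subset $W$ such that $\Supp_R\L\setminus W$ is not quasi-compact. Put $\cX^\p:=\Mod\L(\p)$ for $\p\in W$, and $\cX^\p:=0$ otherwise. This family is compatible. It is not continuous, because the complement $\Supp_R\L\setminus W$ of $U(\L)$ is not patch closed. Hence it is not in $\Im\Pht$.
\end{proof}

The definitions of $\Pht$, compatibility and continuity make sense for any $R$-algebra. We end this section by showing that Theorem \ref{thm-criterion} does not extend to that generality.

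\begin{exa}\label{exa-infinite}
Let $R$ be a valuation ring whose primes are $0=\p_0\subsetneq\p_1\subsetneq\cdots$ and $\m=\bigcup_i\p_i$. Choose $\pi_i\in\p_i\setminus\p_{i-1}$ for $i\geq1$. Let $\L$ be the algebra of infinite matrices spanned over $R$ by $1$, the matrix units $e_a:=E_{aa}$ for $a\ge1$, and the elements $\pi_{\min(a,b)}E_{ab}$ for $a\ne b$. Say that a module $X$ is \emph{generated in} a set $\Sigma$ of indices if $X=\sum_{a\in\Sigma}\L e_aX$, that is, if $X\in\sT(\L e_a\mid a\in\Sigma)$. Let $\cX^{\p_i}$ consist of the $\L(\p_i)$-modules generated in $\{a\mid a\ne i\}$, and $\cX^\m$ of the $\L(\m)$-modules generated in $\{1,2,\dots\}$.

For $j>i$, the modules $\L e_j$ and $\L e_{j+1}$ become isomorphic at $\p_i$. Hence $\rr_{\p_j\p_i}(\cX^{\p_j})$ contains every $(\L e_a)(\p_i)$, as does $\rr_{\m\p_i}(\cX^\m)$. So $\cX$ is compatible. Let $X$ be finitely presented with $\m\in U(X)$. The finitely generated $R$-module $X/\sum_a\L e_aX$ vanishes by Nakayama's lemma. So $X$ is generated in $\{1,\dots,b\}$ for some $b$, and $V(\pi_{b+1})\subseteq U(X)$. Since each $\p_i$ is isolated in the patch topology, $\cX$ is continuous.

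Now suppose $U(X)=\Spec R$. We show by descending induction that $X_{\p_i}$ is generated in $\{a\mid a<i\}$ for all $i\ge1$. This holds for $i>b$. Assume it for $i+1$, and put $Y:=X_{\p_i}/\sum_{a<i}\L e_aX_{\p_i}$. Then $Y=\L e_iY$, while $Y(\p_i)$ is generated in $\{a\mid a>i\}$. Since $e_i\L e_a\L e_i\subseteq\pi_iRe_i$ for $a>i$, we get $e_iY(\p_i)=0$. As $e_iY$ is finitely generated over $R_{\p_i}$, it vanishes, and so $Y=0$. For $i=1$ we obtain $X_{\p_1}=0$, and hence $X(\p_0)=0$. Since $\cX^{\p_0}\ne0$, the family $\cX$ is not in $\Im\Pht$.
\end{exa}

\section{Torsion classes of $RQ$}\label{sec-RQ}

\subsection{Proof of Theorem \ref{thm-main}}
To $\cX\in\bT_R(RQ)$ we attach the pair $(f,Z)$ defined by
\[
f(\p):=\Theta(\cX^\p),\qquad Z\cap\bP^1_{\kappa(\p)}:=\sigma(\cX^\p).
\]
Thus, for $\cX=\Pht(\cT)$, the pair records which fibres of the modules $M_\alpha$ and of the families $\tau^jH$ lie in $\cT$.

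\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-field}, this identifies $\bT_R(RQ)$ with the poset of pairs satisfying (b). Since $\Pht$ is an embedding of posets, it remains to show that $\cX\in\Im\Pht$ if and only if (a) holds.

Assume (a). We check condition (iv) of Theorem \ref{thm-criterion}. Let $N$ be an $AQ$-module which is free of finite rank over $A$. Put
\begin{align*}
W_\alpha&:=\{y\in\Spec A\mid y\text{ lies over }Z_\alpha,\ \Hom(M_\alpha,N(y))\ne0\},\\
W&:=\{z\in\bP^1_A\mid z\text{ lies over }Z,\ \Hom(\tau^jH(z),N(z))\ne0\text{ for all }j\}.
\end{align*}
These sets are Thomason by Lemma \ref{lem-basic}(e), since Thomason subsets are stable under inverse images and finite intersections. The projection $\bP^1_A\to\Spec A$ is proper and of finite presentation, so it preserves closed constructible sets. Hence the image of $W$ is Thomason. By Lemma \ref{lem-field}(b), the set $\{y\mid N(y)\notin\cX^\perp\}$ is the union of this image and the $W_\alpha$. So it is Thomason, and $\cX\in\Im\Pht$.

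Conversely, let $\cX=\Pht(\cT)$. The sets $Z_\alpha$ and $Z$ are patch open by Lemma \ref{lem-basic}(d), applied to $M_\alpha$, and to the $\tau^jH$ on the two affine charts of $\bP^1_R$. Each specialization in $\Spec R$ or $\bP^1_R$ is realized by a valuation ring $(\cO,\m,k)$ over $R$ with algebraically closed quotient field $K$. By condition (iv), each $\cO Q$-module $N$ which is free of finite rank over $\cO$ satisfies
\begin{equation}\label{eq-generize}
k\otimes_\cO N\in\cT^\perp\ \Longrightarrow\ K\otimes_\cO N\in\cT^\perp.
\end{equation}
Taking $N=\cO\otimes_\bZ M_\alpha$, we get $\Theta(\cT_k^\perp)\subseteq\Theta(\cT_K^\perp)$. So $\Theta(\cT_K)\subseteq\Theta(\cT_k)$ by Lemma \ref{lem-field}(c), and each $Z_\alpha$ is specialization closed.

Let $x\in\bP^1(\cO)$, with generic point $x_K$ over $Z$ and closed point $x_k$. By Lemma \ref{lem-field}(a), we have $\Ppi\subseteq\Theta(\cT_K)\subseteq\Theta(\cT_k)$. If $x_k$ does not lie over $Z$, the same lemma gives $\tau^jH(x_k)\in\cT^\perp$ for some $j$. Applying \eqref{eq-generize} to $x^*(\tau^jH)$ gives $\tau^jH(x_K)\in\cT^\perp$. So both $\cT_K$ and $\cT_K^\perp$ contain a $\delta$-brick of the tube $x_K$, which is impossible. Hence $Z$ is specialization closed, and (a) holds.
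\end{proof}

\subsection{The map $\rr_{\p\q}$}
We identify torsion classes over a field with admissible pairs by Theorem \ref{thm-field}.

\begin{thm}\label{thm-r}
Let $R$ be any commutative ring, $Q$ an extended Dynkin quiver, and $\q\subseteq\p$ prime ideals of $R$. For each admissible pair $(\Theta,\sigma)$ over $\kappa(\p)$, we have
\[
\rr_{\p\q}(\Theta,\sigma)=\Bigl(\Theta,\ \bigl\{x\in\bP^1_{\kappa(\q)}\ \big|\ \overline{\{x\}}\cap\bP^1_{\kappa(\p)}\subseteq\sigma\bigr\}\Bigr),
\]
where the closure is taken in $\bP^1_R$.
\end{thm}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\p$. By definition, $\psi_\p(\Theta,\sigma)$ is the largest element of $\tors RQ$ whose fibre at $\p$ is contained in $(\Theta,\sigma)$. Let $f^*$ be the constant map with value $\Theta$, and put
\[
Z^*:=\{x\in\bP^1_R\mid\overline{\{x\}}\cap\bP^1_{\kappa(\p)}\subseteq\sigma\}.
\]
Let $(f,Z)$ be a pair as in Theorem \ref{thm-main} whose fibre at $\p$ is contained in $(\Theta,\sigma)$. Since $Z$ and the $Z_\alpha$ are specialization closed, $(f,Z)\le(f^*,Z^*)$. The fibre of $(f^*,Z^*)$ at $\p$ is $(\Theta,\sigma)$. So it suffices to show that $(f^*,Z^*)$ satisfies (a) and (b).

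Let $x\in Z^*$. Its closure is a filtered intersection of closed sets with quasi-compact complements. Since $\bP^1_{\kappa(\p)}$ is Noetherian, one of these sets meets it in $\overline{\{x\}}\cap\bP^1_{\kappa(\p)}$. That set is contained in $Z^*$. This proves (a).

For (b), note that the closure of each point of $\bP^1_R$ meets the closed fibre, by properness. So $Z^*=\emptyset$ in case (A1). In case (A2), $Z^*=\bP^1_R$. In case (A3), $Z^*$ does not contain the generic point of any fibre, since the closure of such a point contains the whole closed fibre. Moreover, the point $x_i$ of any fibre lies in $Z^*$ if and only if $x_i\in\sigma$, since the section $x_i$ is closed. Thus all fibres are admissible.
\end{proof}

Over a discrete valuation ring, the first coordinate of this formula gives \cite[Proposition 5.3]{IK3}, and the case of the Kronecker quiver gives \cite[Theorem 6.1]{IK3}. In higher dimension, a closed point of one fibre can specialize to the generic point of another, and this changes the behaviour of $\rr_{\p\q}$.

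\begin{exa}
Let $Q$ be the Kronecker quiver. Let $\cU$ be the torsion class over $\kappa(\m)$ generated by all regular and preinjective modules. It corresponds to $\Theta=\Ppi$ and the set $\sigma$ of all closed points. If $(R,\m)$ is a discrete valuation ring, $\rr_{\m0}(\cU)$ again contains all regular modules. If $(R,\m)$ is the ring $k[[s,t]]$, then $\rr_{\m0}(\cU)$ does not contain the regular module $H(x)$ for $x=(s:t)$. Indeed, the closure of $x$ is the blow-up of $\m$, which contains the whole closed fibre.
\end{exa}

\end{document}
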